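\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,mathtools}
\usepackage{microtype}

\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\one}{\mathbf{1}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\newenvironment{pf}[1][Proof]{\noindent\textbf{#1.} }{\hfill\rule{1mm}{2mm} \par\vspace{0.6\baselineskip}}

\begin{document}

\title{Optimal bounds for the square energies of graphs with cycles}
\author{Claude}
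\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $s^+(G)$ and $s^-(G)$ be the positive and negative square energies of a
graph $G$.  We prove that every connected graph with $n$ vertices and at
least $n+1$ edges satisfies
\[
  s^+(G)\ge n+5-2\sqrt5,
\]
and that the constant is optimal.  This settles the conjecture of Akbari,
Kumar, Mohar, Pragada, and Zhang that $s^+(G)\ge n$ for such graphs.  We also
find the unique connected graph of each order that minimizes $s^+$ once trees
are excluded, and the unique one that minimizes $s^-$ once trees and complete
graphs are excluded.  They are a pentagon and a triangle, respectively,
joined by an edge to the center of a star.  The main tool is a relaxation of
$s^+$ that is superadditive over blocks and can be estimated both by vertex
deletion and by a Coulson-type integral.
\end{abstract}

\section{Introduction}

Let $G$ be a finite simple graph with $n$ vertices and $m$ edges, and let
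$\lambda_1,\ldots,\lambda_n$ be the eigenvalues of its adjacency matrix
$A=A(G)$.  The positive and negative square energies of $G$ are
\[
  s^+(G)=\sum_{\lambda_j>0}\lambda_j^2,
  \qquad
  s^-(G)=\sum_{\lambda_j<0}\lambda_j^2.
\]
Their sum is $2m$, and their ratio gives a lower bound for the chromatic
number \cite{WocjanElphick,AndoLin}.  Elphick, Farber, Goldberg, and Wocjan
\cite{EFGW} conjectured that
\begin{equation}\label{eq:EFGW}
  \min\{s^+(G),s^-(G)\}\ge n-1
\end{equation}
whenever $G$ is connected.  After the linear bounds of Zhang \cite{Zhang} and
of Akbari, Kumar, Mohar, and Pragada \cite{AKMP}, the conjecture was proved
by Liu, Tang, and Zhang \cite{LTZ}.  Hu, Liu, and Wang \cite{HLW} then showed
that $s^+(G)=n-1$ only for trees, and that $s^-(G)=n-1$ only for trees and
complete graphs.  This leaves the question of how far above $n-1$ the other
graphs must lie.

For the positive square energy, Akbari, Kumar, Mohar, Pragada, and Zhang
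\cite[Conjecture~1.2]{AKMPZ} conjectured that every connected graph satisfies
\begin{equation}\label{eq:AKMPZ}
  m\ge n+1\quad\Longrightarrow\quad s^+(G)\ge n.
\end{equation}
They verified this for claw-free graphs and for graphs of diameter two.  Ning
and Zeng \cite{NingZeng} treated the boundary case $m=n$: if the unique cycle
has length $\ell$, then $s^+(G)=n$ for even $\ell$, $s^+(G)>n$ for
$\ell\equiv3\pmod4$, and $s^+(G)<n$ for $\ell\equiv1\pmod4$.  Akbari, Hu, and
Liu proved \eqref{eq:AKMPZ} for 2-connected graphs \cite{AHL1} and then for
graphs of minimum degree at least two \cite{AHL2}.  The latter paper also
gives $s^+(G)>n+1/9$ for 2-connected graphs other than cycles, and
$s^+(G)\ge n+2-\sqrt5$ for unicyclic graphs.  To our knowledge,
\eqref{eq:AKMPZ} has remained open for graphs with pendant vertices.

We prove \eqref{eq:AKMPZ} in full and find the optimal constant.  For a
connected graph $H$, let $\beta(H)=|E(H)|-|V(H)|+1$, and let $\calB(H)$ be
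the set of its blocks, bridges included.

\begin{theorem}\label{thm:main}
Let $G$ be a connected graph with $n$ vertices and $m$ edges.  Then
\begin{equation}\label{eq:blockwise}
  s^+(G)\ge n-1+(3-\sqrt5)\sum_{B\in\calB(G)}\min\{\beta(B),2\}.
\end{equation}
In particular, if $m\ge n+1$, then
\begin{equation}\label{eq:main}
  s^+(G)\ge n+5-2\sqrt5=n+0.5278\ldots,
\end{equation}
and the constant $5-2\sqrt5$ is best possible.
\end{theorem}

Our second theorem identifies, for both signs, the graph that comes next
after the equality cases of \eqref{eq:EFGW}.  For $n>\ell\ge3$, let
$F_{n,\ell}$ be obtained from the cycle $C_\ell$ and a disjoint star
$K_{1,n-\ell-1}$ by joining one vertex of the cycle to the center of the
star.  Put $F_{\ell,\ell}=C_\ell$.

\begin{theorem}\label{thm:extremal}
Let $G$ be a connected graph on $n$ vertices that is not a tree.
\begin{enumerate}
\item If $n\ge5$, then $s^+(G)\ge s^+(F_{n,5})$, with equality if and only if
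$G\cong F_{n,5}$.
\item If $G$ is not complete, then $s^-(G)\ge s^-(F_{n,3})$, with equality if
and only if $G\cong F_{n,3}$.
\end{enumerate}
Moreover, $s^-(F_{n,3})>n-1$ for all $n\ge4$, and as $n\to\infty$,
\[
  s^+(F_{n,5})=n+2-\sqrt5+o(1),
  \qquad
  s^-(F_{n,3})=n-1+\frac{2+o(1)}{3n}.
\]
\end{theorem}

These theorems replace the strict inequalities of \cite{HLW} by optimal
quantitative ones.  The two signs behave differently: $s^+(G)$ never lies
strictly between $n-1$ and $n-1+(3-\sqrt5)$, whereas $s^-(G)$ can exceed
$n-1$ by an arbitrarily small amount.  The next corollary confirms two
further conjectures from \cite[Section~9]{AKMPZ}, namely its last two
assertions.

\begin{corollary}\label{cor:threshold}
Let $G$ be a connected graph on $n$ vertices.  Then $s^+(G)<n$ if and only if
$G$ is a tree or a unicyclic graph whose cycle has length congruent to $1$
modulo $4$.  Equality $s^+(G)=n$ holds if and only if $G$ is bipartite and
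unicyclic.  If $G$ contains a triangle, then $s^+(G)>n$.
\end{corollary}

The proof of Theorem~\ref{thm:main} follows the inductive scheme of Liu,
Tang, and Zhang \cite{LTZ}, which splits at cut vertices and averages over
vertex deletions in a 2-connected graph.  Their doubly nonnegative relaxation
does not distinguish $s^+$ from $s^-$, and so it gains nothing from a
complete block.  The gluing inequalities in \cite{AKMPZ,AHL2} do see the
sign, but they incur a loss at cut vertices.  We introduce a lower bound
$\Phi(G)$ for $s^+(G)$ that sees the sign and splits at cut vertices without
loss.  In effect, $\Phi$ allows an arbitrary weighted bipartite graph to hang
from each vertex.

The second ingredient is the Coulson-type integral of Ning and Zeng
\cite{NingZeng}, which expresses the square energies through the argument of
$\det(tI+\ii A)$.  We show that bipartite attachments cannot raise this
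argument above its maximum over induced subgraphs.  This yields the base
cases of the induction.  A finer analysis of the same argument at one cut
vertex proves Theorem~\ref{thm:extremal}(2) when all blocks are complete.
The other graphs in that statement are covered by a theorem from \cite{AHL2}.

Section~\ref{sec:phase} collects the preliminaries and the general properties
of the argument, and Section~\ref{sec:theta} estimates it for cycles and
theta graphs.  The relaxation $\Phi$ is studied in
Section~\ref{sec:relaxation}.  Theorems~\ref{thm:main}
and~\ref{thm:extremal} are proved in Sections~\ref{sec:proof-main}
and~\ref{sec:proof-extremal}, respectively.

\section{Preliminaries and the phase function}
\label{sec:phase}

We use the trace inner product $\ip XY=\tr(X^{\top}Y)$ and its norm
$\norm{X}$.  The notation $X\succeq Y$ means that $X-Y$ is positive
semidefinite; recall that $\ip XY\ge0$ when $X,Y\succeq0$.  A real symmetric
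matrix $M$ can be written as $M_+-M_-$ with $M_\pm\succeq0$ and $M_+M_-=0$.
We put $s^\pm(M)=\norm{M_\pm}^2$, so that $s^-(M)=s^+(-M)$.  As observed in
\cite{Zhang},
\begin{equation}\label{eq:variational}
  s^+(M)=\min_{X\succeq0}\norm{M+X}^2,
\end{equation}
since $\norm{M+X}^2=\norm{M_+}^2+2\ip{M_+}{X}+\norm{X-M_-}^2$.

For a connected graph $H$ with at least one edge, let
$q(H)=2|E(H)|-|V(H)|+1$ and
\[
  \kappa(H)=\sup_M
  \frac{4\bigl(\sum_{uv\in E(H)}\sqrt{M_{uv}}\bigr)^2}{\one^{\top}M\one}.
\]
Here $M$ ranges over the nonzero, entrywise nonnegative, positive
semidefinite matrices indexed by $V(H)$ that vanish on non-edges.  We have
$\kappa(H)\le q(H)$ by \cite[Theorem~2.1]{LTZ}.  The following refinement
from \cite[Section~3]{AHL2} is needed only for
Theorem~\ref{thm:extremal}(2).

\begin{theorem}[Akbari--Hu--Liu]\label{thm:AHL}
Every noncomplete 2-connected graph $B$ satisfies $q(B)-\kappa(B)\ge1/3$.
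Every connected graph $H$ with at least one edge satisfies
\[
  q(H)-\kappa(H)\ge\sum_{B\in\calB(H)}\bigl(q(B)-\kappa(B)\bigr).
\]
\end{theorem}

\begin{corollary}\label{cor:noncomplete}
If a connected graph $G$ on $n$ vertices has a noncomplete block, then
$s^-(G)\ge n-1+1/3$.
\end{corollary}

\begin{pf}
Following \cite{LTZ}, let $M$ be the entrywise square of $A_+$ plus the sum
of $(A_+)_{uv}^2(e_u-e_v)(e_u-e_v)^{\top}$ over all non-edges $uv$.  This
matrix is allowed in the definition of $\kappa(G)$.  It satisfies
$\one^{\top}M\one=s^+(G)$ and
$2\sum_{uv\in E(G)}\sqrt{M_{uv}}\ge\ip{A}{A_+}=s^+(G)$.  Hence
$s^+(G)\le\kappa(G)\le q(G)-1/3$, and the claim follows from
$s^+(G)+s^-(G)=2|E(G)|$.
\end{pf}

In the rest of this section, $M$ is a real symmetric matrix with zero
diagonal, and $D$ is a diagonal matrix with positive entries $D_v$.  If
$\mu_1,\mu_2,\ldots$ are the eigenvalues of $D^{-1/2}MD^{-1/2}$, define the
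\emph{phase} and the \emph{maximal phase} by
\[
  \varphi(M;D)=\sum_j\arctan\mu_j,
  \qquad
  \Theta(M;D)=\max_U\varphi(M[U];D).
\]
The maximum is over all principal submatrices $M[U]$, the empty one having
phase $0$, and $D$ is always restricted to the relevant index set.  We write
$t$ in place of $D=tI$ for $t>0$, and $\pm H$ in place of $M=\pm A(H)$.

The phase is the argument of $\det(D+\ii M)$ obtained by following
$\det(D+\ii sM)$ continuously from $s=0$ to $s=1$.  It is additive over
direct sums.  It vanishes if $M$ is \emph{bipartite}, meaning that the
nonzero entries of $M$ form a bipartite graph.

Put
\[
  \calI(f)=\frac2\pi\int_0^\infty tf(t)\,dt.
\]
The next identity is the Coulson-type formula of Ning and Zeng
\cite{NingZeng}, stated for weighted graphs.

\begin{lemma}[Coulson-type formula]\label{lem:coulson}
We have $s^+(M)=\frac12\norm M^2-\calI\bigl(\varphi(M;t)\bigr)$, and the
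integral converges absolutely.
\end{lemma}

\begin{pf}
For every real $\lambda$,
\[
  \int_0^\infty\Bigl(\lambda-t\arctan\frac\lambda t\Bigr)\,dt
  =\frac\pi4\lambda|\lambda|,
\]
and the integrand has constant sign.  Sum over the eigenvalues of $M$.  Since
$\tr M=0$, we obtain $s^+(M)-s^-(M)=-2\,\calI(\varphi(M;t))$.  Finally,
$s^+(M)+s^-(M)=\norm M^2$.
\end{pf}

Let $v$ be an index, let $M-v$ be obtained by deleting its row and column,
and let $b$ be the column of $M$ at $v$ without its diagonal entry.  Define
\[
  \sigma_v(M;D)=b^{\top}\bigl(D+\ii(M-v)\bigr)^{-1}b.
\]
With $w=(D+\ii(M-v))^{-1}b$, we have $\re\sigma_v(M;D)=w^*Dw\ge0$.  The Schur
complement formula gives
\[
  \det(D+\ii M)=\det\bigl(D+\ii(M-v)\bigr)\bigl(D_v+\sigma_v(M;D)\bigr).
\]
Applying this to $sM$ for $0\le s\le1$ and using continuity, we get
\begin{equation}\label{eq:schur}
  \varphi(M;D)=\varphi(M-v;D)+\arg\bigl(D_v+\sigma_v(M;D)\bigr),
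\end{equation}
where the last argument lies in $(-\pi/2,\pi/2)$.  Note that $\sigma_v(M;D)$
does not depend on $D_v$.

\begin{lemma}[Monotonicity]\label{lem:monotone}
If $D\succeq D'$, then $\Theta(M;D)\le\Theta(M;D')$.
\end{lemma}

\begin{pf}
We may assume that $D$ and $D'$ differ only at $v$, and it suffices to
consider sets $U$ containing $v$.  If $\re\sigma\ge0$, then
$\arg(D_v+\sigma)$ lies between $0$ and $\arg(D'_v+\sigma)$.  By
\eqref{eq:schur}, $\varphi(M[U];D)$ therefore lies between
$\varphi(M[U]-v;D')$ and $\varphi(M[U];D')$.
\end{pf}

\begin{lemma}[The phase at a cut vertex]\label{lem:phase-cut}
Suppose that the index set of $M$ is $V_1\cup V_2$, where
$V_1\cap V_2=\{v\}$, and that all entries between $V_1\setminus\{v\}$ and
$V_2\setminus\{v\}$ vanish.  Put $M_j=M[V_j]$, $a=\re\sigma_v(M_2;D)$, and
$D^a=D+ae_ve_v^{\top}$.
\begin{enumerate}
\item If $M_2$ is bipartite, then $\varphi(M;D)=\varphi(M_1;D^a)$.
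\item $\varphi(M;D)\le\Theta(M_1;D^a)+\Theta(M_2;D)$.
\item $\Theta(M;D)\le\Theta(M_1;D)+\Theta(M_2;D)$.
\end{enumerate}
\end{lemma}

\begin{pf}
Write $\sigma_j=\sigma_v(M_j;D)$.  Since $M-v$ is a direct sum,
\eqref{eq:schur} gives
\begin{equation}\label{eq:two-sides}
  \varphi(M;D)=\varphi(M_1-v;D)+\varphi(M_2-v;D)+\arg(D_v+\sigma_1+\sigma_2).
\end{equation}
If $M_2$ is bipartite, then $M_2$ and $M_2-v$ both have phase zero.  By
\eqref{eq:schur}, $\sigma_2$ is then real, and (1) follows.

Put $x=D_v+\re\sigma_1+a$ and $y_j=\max\{\im\sigma_j,0\}$.  The arctangent is
increasing and is subadditive on $[0,\infty)$, so
\begin{align*}
  \arg(D_v+\sigma_1+\sigma_2)
  &\le\arctan\frac{y_1}x+\arctan\frac{y_2}x\\
  &\le\max\{0,\arg(D_v+a+\sigma_1)\}+\max\{0,\arg(D_v+\sigma_2)\}.
\end{align*}
Substitute this into \eqref{eq:two-sides} and apply \eqref{eq:schur} to $M_1$
and $M_2$.  This proves (2).

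For (3), consider $M[U]$.  If $v\in U$, apply (2) to $M[U]$ and then use
Lemma~\ref{lem:monotone}.  If $v\notin U$, use additivity over direct sums.
\end{pf}

The stars in Theorem~\ref{thm:extremal} arise because they minimize the shift
$a$ in the preceding lemma.

\begin{lemma}[The weakest branch]\label{lem:star}
Let $H$ be a connected graph on $N+1\ge2$ vertices, let $v\in V(H)$, and let
$t>0$.  Then
\[
  \re\sigma_v(\pm H;t)\ge\frac{t}{t^2+N-1},
\]
with equality if and only if $H$ is a star and $v$ is a leaf.
\end{lemma}

\begin{pf}
Let $A'=A(H-v)$, let $b$ be the indicator vector of the neighborhood of $v$,
and let $d\ge1$ be the degree of $v$.  The entries of $A'b$ are at most $d-1$
on the neighbors of $v$ and at most $d$ elsewhere.  Thus
\[
  \norm{A'b}^2\le d(d-1)^2+(N-d)d^2\le d^2(N-1).
\]
By Cauchy--Schwarz,
\[
  \re\sigma_v(\pm H;t)=t\,b^{\top}(t^2I+A'^2)^{-1}b
  \ge\frac{td^2}{t^2d+\norm{A'b}^2}
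  \ge\frac{t}{t^2+N-1}.
\]
The last inequality is tight exactly when $d=1$ and the neighbor $w$ of $v$
is adjacent to all other vertices.  In that case, the first is tight exactly
when $e_w$ is an eigenvector of $A'^2$, that is, when $H-v-w$ has no edges.
\end{pf}

\section{Cycles and theta graphs}
\label{sec:theta}

The \emph{weight} of a matching of a graph $H$ is the product of $D_v$ over
the vertices that it leaves uncovered.  Let $Z(H;D)$ be the total weight of
all matchings, and abbreviate $Z(H;tI)$ to $Z(H)$.  The graph with no
vertices has $Z=1$.  If $H$ has no two vertex-disjoint cycles, the
permutation expansion of the determinant (Sachs' formula) gives
\begin{equation}\label{eq:sachs}
  \det\bigl(D+\ii A(H)\bigr)=Z(H;D)-2\sum_C(-\ii)^{|C|}Z\bigl(H-V(C);D\bigr),
\end{equation}
where $C$ ranges over the cycles of $H$.  For an odd cycle, the real part of
the determinant is positive for every $D$.  Hence, as in \cite{NingZeng},
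\begin{equation}\label{eq:cycle-phase}
  \varphi(C_\ell;D)=
  \begin{cases}
    0,&\ell\text{ even},\\
    \phantom{-}\arctan\bigl(2/Z(C_\ell;D)\bigr),&\ell\equiv1\pmod4,\\
    -\arctan\bigl(2/Z(C_\ell;D)\bigr),&\ell\equiv3\pmod4.
  \end{cases}
\end{equation}
Put
\[
  z=Z(C_5)=t^5+5t^3+5t,
  \qquad
  \alpha(t)=\varphi(C_5;t)=\arctan\frac2z.
\]
Since $s^+(C_5)=7-\sqrt5$, Lemma~\ref{lem:coulson} gives
\begin{equation}\label{eq:alpha-integral}
  \calI(\alpha)=\sqrt5-2.
\end{equation}
The sequences $Z(C_\ell)$ and $Z(P_\ell)$, where $P_\ell$ is the path on
$\ell$ vertices, both satisfy $Z_{\ell+2}=tZ_{\ell+1}+Z_\ell$.  In
particular, $Z_{\ell+2}\ge Z_\ell$, and for odd $\ell\ge5$ we have
\begin{equation}\label{eq:Z-lower}
  Z(C_\ell)\ge z,
  \qquad
  Z(P_\ell)\ge Z(P_5)=t^5+4t^3+3t\ge\frac z2.
\end{equation}

A \emph{theta graph} consists of three internally disjoint paths with the
same two ends.  By ear decomposition, the 2-connected graphs with $\beta=1$
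are the cycles, and those with $\beta=2$ are the theta graphs.

\begin{lemma}[Phase bounds for small blocks]\label{lem:theta}
If $H$ is $K_2$, a cycle, or a theta graph, then
$\Theta(H;t)\le\beta(H)\,\alpha(t)$ for every $t>0$.
\end{lemma}

\begin{pf}
The graph $K_2$ and the proper induced subgraphs of a cycle are bipartite.
The first two cases therefore follow from \eqref{eq:cycle-phase} and
\eqref{eq:Z-lower}.

Let $H$ be a theta graph.  A proper induced subgraph has at most one cycle,
so its phase is at most $\alpha$ by Lemma~\ref{lem:phase-cut}(3).  It remains
to bound $\varphi(H;t)$, and we may assume that $H$ is not bipartite.  Label
the three paths $L_0,L_1,L_2$ so that their lengths satisfy
$\ell_1\equiv\ell_2\not\equiv\ell_0\pmod2$.  The cycle
$\Gamma_0=L_1\cup L_2$ is even, and the cycles $\Gamma_j=L_0\cup L_j$ for
$j=1,2$ are odd.  Put
\[
  Y_j=Z\bigl(H-V(\Gamma_j)\bigr),
  \qquad
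  J=\bigl\{j\in\{1,2\}:|\Gamma_j|\equiv1\!\!\pmod4\bigr\}.
\]
By \eqref{eq:sachs}, $\det(tI+\ii A(H))=\xi+\ii\eta$, where
\[
  \xi=Z(H)\pm2Y_0,
  \qquad
  \eta\le2\sum_{j\in J}Y_j,
\]
and the minus sign occurs exactly when $4$ divides $|\Gamma_0|$.

Call a matching of $H$ \emph{good} if it contains neither of the two perfect
matchings of $\Gamma_0$.  The good matchings have total weight
$Z(H)-2Y_0$.  Thus $\xi>0$ for all $t$, and
$\varphi(H;t)=\arctan(\eta/\xi)$.  We claim that
\begin{equation}\label{eq:xi}
  \xi\ge\frac{|J|}2\,zY_j\qquad(j\in J).
\end{equation}
Fix $j\in J$, and consider the unions of a matching of the cycle $\Gamma_j$
with a matching of $H-V(\Gamma_j)$.  Their total weight is
$Z(\Gamma_j)Y_j\ge zY_j$, and none of them uses an end edge of $L_{3-j}$.

If $|\Gamma_0|\equiv2\pmod4$, then $\xi\ge Z(H)\ge zY_j$.  If $\ell_1$ and
$\ell_2$ are even, then each perfect matching of $\Gamma_0$ uses an end edge
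of $L_{3-j}$.  All the unions are then good, and again $\xi\ge zY_j$.

In the remaining case, $\ell_1$ and $\ell_2$ are odd and their sum is
divisible by $4$.  They are then incongruent modulo $4$, so $|J|=1$.  Let $e$
be an end edge of $L_j$.  The unions that avoid $e$ are good, because they
leave an end of $L_j$ uncovered by edges of $\Gamma_0$.  Their total weight
is $Z(\Gamma_j-e)Y_j\ge zY_j/2$ by \eqref{eq:Z-lower}.  This proves
\eqref{eq:xi}.

It follows that $\eta/\xi\le4/z$, and so
$\varphi(H;t)\le\arctan(4/z)\le2\alpha(t)$.
\end{pf}

For complete graphs, put
\begin{equation}\label{eq:clique-phase}
  \theta_r(t)=\varphi(-K_r;t)=(r-1)\arctan\frac1t-\arctan\frac{r-1}t.
\end{equation}
Subadditivity of the arctangent gives $0=\theta_1\le\theta_2\le\cdots$.
Consequently,
\begin{equation}\label{eq:clique-Theta}
  \Theta(K_r;t)=0,
  \qquad
  \Theta(-K_r;t)=\theta_r(t).
\end{equation}

\section{A relaxation that splits over blocks}
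\label{sec:relaxation}

Let $H$ be a graph with $m$ edges.  A \emph{configuration} on $H$ consists of
an integer $d\ge1$ and, for each vertex $v$, a vector $x_v\in\R^d$ and real
symmetric $d\times d$ matrices $R_v,S_v$ such that
\[
  R_v\succeq x_vx_v^{\top},
  \qquad
  S_v\succeq0.
\]
Write $T_v=R_v+S_v$ and $W_v=R_v-S_v$, and put
\[
  \Lambda=-2\sum_{uv\in E(H)}x_u^{\top}x_v,
  \qquad
  \Omega=\sum_{u\ne v}\ip{T_u}{T_v},
  \qquad
  Q=\Omega+\sum_v\norm{W_v}^2.
\]
Each edge occurs once in $\Lambda$, whereas $\Omega$ runs over ordered pairs
of distinct vertices.  The \emph{cost} of the configuration is
$2m-2\Lambda+Q$.  Let $\Phi(H)$ be the infimum of the costs, and set
\[
  \psi(H)=\Phi(H)-|V(H)|+1.
\]

\begin{lemma}[Comparison with the square energy]\label{lem:comparison}
Every graph $H$ with $m$ edges satisfies
\[
  m-\calI\bigl(\Theta(H;t)\bigr)\le\Phi(H)\le s^+(H).
\]
\end{lemma}

\begin{pf}
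For the upper bound, choose vectors $x_v$ with Gram matrix $A(H)_-$, and take
$R_v=x_vx_v^{\top}$ and $S_v=0$.  The cost is
$\norm{A(H)+A(H)_-}^2=s^+(H)$.

For the lower bound, fix a configuration.  Choose pairwise disjoint finite
index sets $I_v,J_v$ with $v\in I_v$, and vectors $x_p$ for the new indices,
such that
\[
  R_v=\sum_{p\in I_v}x_px_p^{\top},
  \qquad
  S_v=\sum_{q\in J_v}x_qx_q^{\top}.
\]
Let $X$ be the Gram matrix of all these vectors.  Define a symmetric matrix
$M$ on the same index set by
\[
  M_{uv}=1\quad(uv\in E(H)),
  \qquad
  M_{pq}=M_{qp}=-2X_{pq}\quad(p\in I_v,\ q\in J_v),
\]
with all other entries zero.  Put
\[
  b=\sum_v\ip{R_v}{S_v}=\sum_v\sum_{p\in I_v}\sum_{q\in J_v}X_{pq}^2.
\]
Then
\[
  \norm M^2=2m+8b,
  \qquad
  \ip MX=-\Lambda-4b,
  \qquad
  \norm X^2=\Bigl\lVert\sum_vT_v\Bigr\rVert^2=Q+4b.
\]
By \eqref{eq:variational} and Lemma~\ref{lem:coulson},
\[
  (2m-2\Lambda+Q)+4b=\norm{M+X}^2\ge s^+(M)
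  =m+4b-\calI\bigl(\varphi(M;t)\bigr).
\]
The matrix $M$ arises from $A(H)$ by attaching a weighted bipartite graph at
each vertex.  Repeated use of Lemma~\ref{lem:phase-cut}(1) gives
$\varphi(M;t)=\varphi(H;D)$ for some $D\succeq tI$ depending on $t$.  By
Lemma~\ref{lem:monotone}, this is at most $\Theta(H;t)$.  Hence the cost is
at least $m-\calI(\Theta(H;t))$.
\end{pf}

The next lemma is the reason for allowing the matrices $R_v$ and $S_v$.  They
let each side of a cut vertex absorb the influence of the other.

\begin{lemma}[Superadditivity at a cut vertex]\label{lem:cut}
Let $H=H_1\cup H_2$, where $V(H_1)\cap V(H_2)=\{v\}$.  Then
\[
  \psi(H)\ge\psi(H_1)+\psi(H_2).
\]
\end{lemma}

\begin{pf}
It is equivalent to show that $\Phi(H)\ge\Phi(H_1)+\Phi(H_2)$.  Fix a
configuration on $H$ and a number $\eps>0$.  For $j=1,2$, put
\[
  \Sigma_j=\sum_{u\in V(H_j)\setminus\{v\}}T_u,
  \qquad
  \Sigma_j'=\Sigma_j+\eps I,
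\]
and consider the function
\[
  h_j(R,S)=\norm{W_v+R-S}^2+2\ip{R+S}{\Sigma_j'}
  \qquad(R,S\succeq0).
\]
Since $\Sigma_j'$ is positive definite, $h_j$ attains its minimum at some
pair $(R^j,S^j)$.  Put $Y_j=W_v+R^j-S^j$.

Adding a small positive multiple of $xx^{\top}$ to $R^j$ or to $S^j$ cannot
decrease $h_j$.  Therefore $\Sigma_j'+Y_j\succeq0$ and
$\Sigma_j'-Y_j\succeq0$, and so
\begin{equation}\label{eq:order}
  2\ip{\Sigma_1'}{\Sigma_2'}-2\ip{Y_1}{Y_2}
  =\ip{\Sigma_1'+Y_1}{\Sigma_2'-Y_2}+\ip{\Sigma_1'-Y_1}{\Sigma_2'+Y_2}\ge0.
\end{equation}
Also, the derivative of $s\mapsto h_j(sR^j,sS^j)$ vanishes at $s=1$.  This
says that $\ip{R^j+S^j}{\Sigma_j'}=-\ip{Y_j}{Y_j-W_v}$, whence
\[
  \min h_j=2\ip{Y_j}{W_v}-\norm{Y_j}^2.
\]
Together with \eqref{eq:order}, this gives
\begin{equation}\label{eq:h-sum}
\begin{aligned}
  \min h_1+\min h_2
  &=\norm{W_v}^2-\norm{W_v-Y_1-Y_2}^2+2\ip{Y_1}{Y_2}\\
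  &\le\norm{W_v}^2+2\ip{\Sigma_1'}{\Sigma_2'}.
\end{aligned}
\end{equation}

Now restrict the configuration to $H_j$, and replace $(R_v,S_v)$ by
$(R_v+R^j,S_v+S^j)$.  The sum of the two resulting costs, minus the original
cost, equals
\[
  \sum_{j=1}^2\Bigl(\norm{Y_j}^2+2\ip{R^j+S^j}{\Sigma_j}\Bigr)
  -\norm{W_v}^2-2\ip{\Sigma_1}{\Sigma_2}.
\]
The $j$th summand is at most $\min h_j$.  By \eqref{eq:h-sum}, the whole
expression is at most
$2\ip{\Sigma_1'}{\Sigma_2'}-2\ip{\Sigma_1}{\Sigma_2}$, which tends to $0$
with $\eps$.  Thus $\Phi(H_1)+\Phi(H_2)$ is at most the original cost.
\end{pf}

The averaging argument of \cite{LTZ} carries over to $\Phi$ in the following
form.

\begin{lemma}[Averaging over vertex deletions]\label{lem:deletion}
Let $H$ have $r\ge3$ vertices and $m$ edges.  Let $c\ge0$, and suppose that
$f=r-1+c$ satisfies $f<2m$.  Put
\begin{equation}\label{eq:g}
  g=\frac{(r-1)f^2}{2m(r-2)+f}.
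\end{equation}
If $g+\sum_v\psi(H-v)\ge1+(r-1)c$, then $\psi(H)\ge c$.
\end{lemma}

\begin{pf}
Every configuration satisfies $\ip{T_u}{T_v}\ge(x_u^{\top}x_v)^2$.  By
Cauchy--Schwarz over the edges,
\begin{equation}\label{eq:Omega}
  \Omega\ge2\sum_{uv\in E(H)}(x_u^{\top}x_v)^2\ge\frac{\Lambda^2}{2m}.
\end{equation}
Scaling a configuration by $s>0$ means replacing each $(x_v,R_v,S_v)$ by
$(\sqrt s\,x_v,sR_v,sS_v)$.  It multiplies $\Lambda$ by $s$, and $\Omega$ and
$Q$ by $s^2$.

Suppose that $\psi(H)<c$, so that some configuration has cost less than $f$.
Put $k=2m-f>0$.  Then $2\Lambda-Q>k$, so $\Lambda>0$ and
$\Lambda^2-kQ>(\Lambda-k)^2\ge0$.  After scaling by $k/\Lambda$, we have a
configuration with $\Lambda=k$ and $Q<k$.

Scale this configuration by $s>0$ and restrict it to each graph $H-v$.  Every
pair of vertices survives $r-2$ times, and every single vertex survives $r-1$
times.  With $p=f/(2m)$, \eqref{eq:Omega} therefore gives
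\begin{align*}
  \sum_v\Phi(H-v)
  &\le2m(r-2)-2s(r-2)k+s^2\bigl((r-1)Q-\Omega\bigr)\\
  &<2m(r-2)-2s(r-2)k+s^2k(r-2+p).
\end{align*}
Choose $s=(r-2)/(r-2+p)$ and use $k=2m(1-p)$ to obtain
\[
  \sum_v\Phi(H-v)<\frac{(r-1)(r-2)f}{r-2+p}=(r-1)f-g.
\]
The left side equals $r(r-2)+\sum_v\psi(H-v)$, while
$(r-1)f=r(r-2)+1+(r-1)c$.  This contradicts the hypothesis.
\end{pf}

\section{Proof of the optimal positive bound}
\label{sec:proof-main}

Throughout this section, $\tau=3-\sqrt5$.  Note that $1.5<2\tau<1.53$.

\begin{proposition}\label{prop:psi}
Every connected graph $H$ satisfies $\psi(H)\ge\tau\min\{\beta(H),2\}$.
\end{proposition}

\begin{pf}
Write $r=|V(H)|$, $m=|E(H)|$, and $\beta=\beta(H)$.  We use induction on $r$.
The case $r=1$ is clear, since all costs are then nonnegative.  If $H$ has a
cut vertex, the claim follows from Lemma~\ref{lem:cut}, because $\beta$ is
additive over the two sides and $\min\{\,\cdot\,,2\}$ is subadditive.

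If $H$ is $K_2$, a cycle, or a theta graph, then Lemmas~\ref{lem:comparison}
and~\ref{lem:theta}, together with \eqref{eq:alpha-integral}, give
\[
  \psi(H)\ge\beta-\beta(\sqrt5-2)=\tau\beta.
\]
If $H=K_4$, then Lemma~\ref{lem:comparison} and \eqref{eq:clique-Theta} give
$\psi(H)\ge3>2\tau$.

We may now assume that $H$ is 2-connected, $\beta\ge3$, and $r\ge5$.  Let
$d_v$ be the degree of $v$.  Each graph $H-v$ is connected, and
$\beta_v:=\beta(H-v)=\beta-d_v+1$.  Put
\[
  L=\sum_v\max\{2-\beta_v,0\}.
\]
By induction, $\sum_v\psi(H-v)\ge\tau(2r-L)$.  We apply
Lemma~\ref{lem:deletion} with $c=2\tau$, for which $r+\frac12<f<2m$.  It
suffices to show that
\begin{equation}\label{eq:goal}
  g\ge1+\tau(L-2).
\end{equation}
The expression \eqref{eq:g} increases with $f$ and decreases with $m$.

Suppose first that $m\ge2r-2$.  Then
\[
  \beta_v=m-d_v-r+2\ge r-d_v\ge1.
\]
Thus a vertex contributes at most $1$ to $L$, and it contributes only if
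$m=2r-2$ and $d_v=r-1$.  Three vertices of degree $r-1$ would force
$m\ge3r-6>2r-2$.  Hence $L\le2$.  Since $f\ge r-1$ and $2m\le r(r-1)$,
\[
  g\ge\frac{(r-1)^3}{r(r-1)(r-2)+r-1}=1,
\]
and \eqref{eq:goal} follows.

Now suppose that $m\le2r-3$.  We have
\[
  2-\beta_v=(d_v-2)-(\beta-3),
  \qquad
  \sum_v(d_v-2)=2\beta-2,
\]
and all the numbers $d_v-2$ are nonnegative.  If at least two vertices
contribute to $L$, then $L\le2\beta-2-2(\beta-3)=4$.  Otherwise $L\le2$.  It
is therefore enough to prove $g\ge1+2\tau$.  Writing $r=5+x$ with $x\ge0$, we
find that
\[
  g\ge\frac{(r-1)(r+\frac12)^2}{(4r-6)(r-2)+r+\frac12}
  =\frac{x^3+15x^2+74.25x+121}{4x^2+27x+47.5}.
\]
The numerator minus $2.53$ times the denominator is
\[
  x^3+4.88x^2+5.94x+0.825>0.
\]
Hence $g>2.53>1+2\tau$, which proves \eqref{eq:goal}.
\end{pf}

The extremal examples use a large star to decouple several pentagons.

\begin{lemma}[Decoupled pentagons]\label{lem:sharp}
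Fix $b\ge1$.  Let $G_k$ be obtained from $K_{1,k}$ and $b$ disjoint copies of
$C_5$ by joining the center of the star to one vertex of each copy.  Then
\[
  \lim_{k\to\infty}\bigl(s^+(G_k)-|V(G_k)|+1\bigr)=b\tau.
\]
\end{lemma}

\begin{pf}
Applying \eqref{eq:schur} at the center gives
\[
  \varphi(G_k;t)=b\,\alpha(t)+\arg\Bigl(t+\frac kt+\sigma(t)\Bigr),
\]
where $\sigma(t)$ is independent of $k$ and has nonnegative real part.  The
last term tends to $0$ as $k\to\infty$, and its absolute value is at most
$|\varphi(G_0;t)-b\,\alpha(t)|$.  By Lemma~\ref{lem:coulson},
\eqref{eq:alpha-integral}, and dominated convergence,
\[
  s^+(G_k)-|E(G_k)|\longrightarrow-b(\sqrt5-2).
\]
The claim follows from $|E(G_k)|=|V(G_k)|-1+b$.
\end{pf}

\begin{pf}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:comparison}, Lemma~\ref{lem:cut}, and
Proposition~\ref{prop:psi} give
\[
  s^+(G)-n+1\ge\psi(G)\ge\sum_{B\in\calB(G)}\psi(B)
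  \ge\tau\sum_{B\in\calB(G)}\min\{\beta(B),2\},
\]
which is \eqref{eq:blockwise}.  If $m\ge n+1$, then
$\sum_B\beta(B)=\beta(G)\ge2$, so the right side is at least
$2\tau=6-2\sqrt5$.  This proves \eqref{eq:main}.  The graphs in
Lemma~\ref{lem:sharp} with $b=2$ have $m=n+1$, and they show that the
constant cannot be increased.
\end{pf}

\begin{pf}[Proof of Corollary~\ref{cor:threshold}]
Trees have $s^+(G)=n-1$, and Theorem~\ref{thm:main} gives $s^+(G)>n$ when
$m\ge n+1$.  The remaining graphs are unicyclic.  For them, all the
assertions follow from the theorem of Ning and Zeng \cite{NingZeng} quoted in
the introduction.
\end{pf}

\begin{remark}\label{rem:truncation}
If every block is an edge or a cycle, then \eqref{eq:blockwise} reads
$s^+(G)\ge n-1+\tau\beta(G)$.  By Lemma~\ref{lem:sharp}, this is sharp for
each value of $\beta(G)$.  The same inequality does not hold for all graphs,
so some truncation in \eqref{eq:blockwise} is necessary.  Indeed, the
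Higman--Sims graph has spectrum $22,\,2^{77},\,(-8)^{22}$
\cite{BrouwerHaemers}, which gives $s^+-n+1=693$, whereas
$\tau\beta=1001\tau>764$.  We do not determine the optimal constants for
general graphs with $\beta(G)\ge3$.
\end{remark}

\section{Proof of the extremal characterization}
\label{sec:proof-extremal}

For the negative square energy, we need to know how much phase a clique loses
when one diagonal entry is increased.

\begin{lemma}[The loss in a clique]\label{lem:clique-loss}
Let $r\ge3$, $a>0$, $t>0$, and $v\in V(K_r)$, and put
$D^a=tI+ae_ve_v^{\top}$.  Then
\[
  \Theta(-K_r;D^a)=\varphi(-K_r;D^a)=\theta_r(t)-\delta_r(a,t),
\]
where $\delta_r(a,t)\in(0,\pi/2)$ is given by
\begin{equation}\label{eq:delta}
  \cot\delta_r(a,t)
  =\frac{a^{-1}(t^2+1)\bigl(t^2+(r-1)^2\bigr)+t(t^2+r^2-3r+3)}{(r-1)(r-2)}.
\end{equation}
Moreover, $\delta_r(a,t)$ is strictly increasing in both $a$ and $r$.
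\end{lemma}

\begin{pf}
The all-ones vector is an eigenvector of $A(K_{r-1})$ with eigenvalue $r-2$.
Hence
\[
  w:=t+\sigma_v(-K_r;t)=t+\frac{r-1}{t-\ii(r-2)}
  =\frac{(t+\ii)\bigl(t-\ii(r-1)\bigr)}{t-\ii(r-2)}.
\]
Both $\re w$ and $\im w$ are positive.  By \eqref{eq:schur},
\[
  \theta_r=\theta_{r-1}+\arg w,
  \qquad
  \varphi(-K_r;D^a)=\theta_{r-1}+\arg(w+a)>\theta_{r-1}.
\]
Every proper principal submatrix has phase at most $\theta_{r-1}$, by
Lemma~\ref{lem:monotone} and \eqref{eq:clique-Theta}.  The maximal phase is
therefore attained by the whole clique, and
\[
  \delta_r(a,t)=\arg w-\arg(w+a)=\arg\bigl(|w|^2+aw\bigr).
\]
Thus $\cot\delta_r=(a^{-1}|w|^2+\re w)/\im w$, which is \eqref{eq:delta}.
The right side of \eqref{eq:delta} equals
\[
  \frac{t^2+1}a\left(\frac{t^2}{(r-1)(r-2)}+\frac{r-1}{r-2}\right)
  +t\left(1+\frac{t^2+1}{(r-1)(r-2)}\right),
\]
and this is strictly decreasing in $a$ and in $r$.
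\end{pf}

\begin{pf}[Proof of Theorem~\ref{thm:extremal}]
We begin with (1).  Suppose that $G$ is unicyclic, with cycle $C_\ell$.  By
Lemma~\ref{lem:phase-cut}(1), $\varphi(G;t)=\varphi(C_\ell;D)$, where
$D_v=t+a_v$ and $a_v\ge0$ is the shift produced by the tree attached at $v$.
By Lemma~\ref{lem:coulson} and \eqref{eq:cycle-phase}, $s^+(G)\ge n$ unless
$\ell\equiv1\pmod4$, in which case
\begin{equation}\label{eq:unicyclic}
  s^+(G)=n-\calI\left(\arctan\frac2{Z(C_\ell;D)}\right)<n.
\end{equation}
In particular, $s^+(F_{n,5})<n$.  In view of Theorem~\ref{thm:main}, we need
only consider unicyclic graphs with $\ell\equiv1\pmod4$.  For $n=5$ the only
such graph is $C_5$, so assume $n\ge6$.

Put $a_*=t/(t^2+n-6)$.  By Lemma~\ref{lem:star}, the value of $Z(C_\ell;D)$
for the graph $F_{n,5}$ is
\[
  Z_*=z+a_*Z(P_4)=z+a_*(t^4+3t^2+1).
\]
By \eqref{eq:unicyclic}, it suffices to show that $Z(C_\ell;D)>Z_*$ for all
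$t>0$ when $G\not\cong F_{n,5}$.  If $\ell\ge9$, then $a_*\le t/3$, and
\[
  Z(C_\ell;D)\ge Z(C_9)=t^9+9t^7+27t^5+30t^3+9t>Z_*.
\]
If $\ell=5$, then some vertex $v$ of the cycle carries a tree with $N$
further vertices, where $1\le N\le n-5$.  Lemma~\ref{lem:star} gives
$a_v\ge a_*$, with equality only if $N=n-5$ and the tree is a star with leaf
$v$, that is, only if $G\cong F_{n,5}$.  Since
$Z(C_5;D)\ge z+a_vZ(P_4)$, this proves (1).  The asymptotic formula for
$s^+(F_{n,5})$ is the case $b=1$ of Lemma~\ref{lem:sharp}.

We turn to (2), where necessarily $n\ge4$.  Applying Lemma~\ref{lem:coulson}
to $-A(G)$, and then to $-A(K_r)$, gives
\begin{equation}\label{eq:negative}
  s^-(G)=|E(G)|-\calI\bigl(\varphi(-G;t)\bigr),
  \qquad
  \calI(\theta_r)=\binom r2-(r-1).
\end{equation}
Now put
\[
  k=n-4,
  \qquad
  a_*=\frac t{t^2+k},
  \qquad
  \gamma_n=\calI\bigl(\delta_3(a_*,t)\bigr)>0.
\]
Lemmas~\ref{lem:phase-cut}(1), \ref{lem:star}, and~\ref{lem:clique-loss} show
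that $\varphi(-F_{n,3};t)=\theta_3-\delta_3(a_*,t)$.  Hence
\[
  s^-(F_{n,3})=n-1+\gamma_n.
\]
By \eqref{eq:delta},
\begin{align*}
  t\,\delta_3(a_*,t)
  &=t\arctan\frac{2t}{(t^2+1)(t^2+4)(t^2+k)+t^2(t^2+3)}\\
  &<\frac{2t^2}{(t^2+1)(t^2+4)(t^2+k)}.
\end{align*}
This bound and dominated convergence give
\begin{gather*}
  \gamma_n<\frac4\pi\int_0^\infty\frac{dt}{(t^2+1)(t^2+4)}=\frac13,\\
  \lim_{n\to\infty}k\gamma_n
  =\frac4\pi\int_0^\infty\frac{t^2\,dt}{(t^2+1)(t^2+4)}=\frac23.
\end{gather*}
The limit is the stated asymptotic formula.  The inequality, together with
Corollary~\ref{cor:noncomplete}, shows that $s^-(G)>s^-(F_{n,3})$ whenever
$G$ has a noncomplete block.

Assume finally that all blocks of $G$ are complete.  Since $G$ is neither a
tree nor complete, it has a block $B_0=K_r$ with $3\le r<n$, and $B_0$
contains a cut vertex $v$.  Let $G_1$ be induced by $v$ and the component of
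$G-v$ that meets $B_0$.  Let $G_2$ be induced by $v$ and all the other
components.  Then $G_2$ has $N+1$ vertices, where $1\le N\le n-r\le n-3$.  By
Lemma~\ref{lem:star},
\begin{equation}\label{eq:a-lower}
  a:=\re\sigma_v(-G_2;t)\ge\frac t{t^2+N-1}\ge a_*.
\end{equation}
Apply Lemma~\ref{lem:phase-cut}(2) at $v$, and split $G_1$ and $G_2$ into
their blocks by Lemma~\ref{lem:phase-cut}(3).  Using
Lemma~\ref{lem:clique-loss} for $B_0$ and \eqref{eq:clique-Theta} for the
other blocks, we obtain
\[
  \varphi(-G;t)\le\sum_{B\in\calB(G)}\theta_{|V(B)|}(t)-\delta_r(a,t).
\]
The blocks partition the edges, and $\sum_B(|V(B)|-1)=n-1$.  Thus
\eqref{eq:negative}, \eqref{eq:a-lower}, and Lemma~\ref{lem:clique-loss} give
\[
  s^-(G)\ge n-1+\calI\bigl(\delta_r(a,t)\bigr)
  \ge n-1+\gamma_n=s^-(F_{n,3}).
\]
If equality holds, then the strict monotonicity of $\delta_r$ forces $r=3$
and equality throughout \eqref{eq:a-lower}.  Then $N=n-3$, and by
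Lemma~\ref{lem:star} the graph $G_2$ is a star with leaf $v$.  Hence
$G\cong F_{n,3}$.
\end{pf}

\begin{thebibliography}{99}

\bibitem{AHL1}
S.~Akbari, F.-T.~Hu, and Y.-Y.~Liu,
Positive and negative square energies of 2-connected graphs,
arXiv:2609.04069, 2026.

\bibitem{AHL2}
S.~Akbari, F.-T.~Hu, and Y.-Y.~Liu,
Positive square energy of graphs with minimum degree at least two,
arXiv:2609.06778, 2026.

\bibitem{AKMP}
S.~Akbari, H.~Kumar, B.~Mohar, and S.~Pragada,
A linear lower bound for the square energy of graphs,
\emph{Electron. J. Combin.} 32 (2025), Paper P3.53.

\bibitem{AKMPZ}
S.~Akbari, H.~Kumar, B.~Mohar, S.~Pragada, and S.~Zhang,
Refinement of a conjecture on positive square energy of graphs,
arXiv:2506.07264, 2025.

\bibitem{AndoLin}
T.~Ando and M.~Lin,
Proof of a conjectured lower bound on the chromatic number of a graph,
\emph{Linear Algebra Appl.} 485 (2015), 480--484.

\bibitem{BrouwerHaemers}
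A.~E.~Brouwer and W.~H.~Haemers,
\emph{Spectra of Graphs}, Springer, New York, 2012.

\bibitem{EFGW}
C.~Elphick, M.~Farber, F.~Goldberg, and P.~Wocjan,
Conjectured bounds for the sum of squares of positive eigenvalues of a graph,
\emph{Discrete Math.} 339 (2016), 2215--2223.

\bibitem{HLW}
F.-T.~Hu, Y.-Y.~Liu, and Y.~Wang,
Extremal graphs for a conjecture on the square energy of graphs,
arXiv:2608.17329, 2026.

\bibitem{LTZ}
Y.~Liu, Q.~Tang, and S.~Zhang,
The positive and negative square-energy conjecture,
arXiv:2607.18031, 2026.

\bibitem{NingZeng}
B.~Ning and J.~Zeng,
A proof of a conjecture on positive and negative square energies of unicyclic
graphs, arXiv:2605.24668, 2026.

\bibitem{WocjanElphick}
P.~Wocjan and C.~Elphick,
New spectral bounds on the chromatic number encompassing all eigenvalues of
the adjacency matrix,
\emph{Electron. J. Combin.} 20 (2013), no.~3, Paper P39.

\bibitem{Zhang}
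S.~Zhang,
Extremal values for the square energies of graphs,
arXiv:2409.15504, 2024.

\end{thebibliography}

\end{document}
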